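\documentclass{article}

\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the convergence of determinants of Laplacians on hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gross, Lachman and Nachmias found the limit of the normalized log determinant of the Laplacian along a locally convergent sequence of compact hyperbolic surfaces, under a sharp condition on short geodesics. We give a short proof of their theorem. Bounded times in the heat trace are handled by one count of geodesic loops. Large times, which previously required a separate paper based on extremal length, are handled by the Cauchy--Schwarz inequality on a spanning tree.
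\end{abstract}

\section{Introduction}

All hyperbolic surfaces in this paper are complete, connected, orientable and without boundary. When $S$ is compact, we list the eigenvalues of its Laplacian $\Delta_S$ as $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$. The series $\zeta_S(s)=\sum_{j\ge1}\lambda_j^{-s}$ has a meromorphic continuation with no pole at the origin, and the \emph{log determinant} is
\[
\log\det\Delta_S:=-\zeta_S'(0)\,.
\]
We write $p_t^S(x,y)$ for the heat kernel of $S$, and $\HH$ for the hyperbolic plane.

Rooted hyperbolic surfaces $(S,x)$ form a space $\mathcal H$ under the pointed Gromov--Hausdorff topology. Rooting a compact surface $S$ at a uniformly chosen point gives a probability measure $\mu_S$ on $\mathcal H$. \emph{Local}, or Benjamini--Schramm, convergence of a sequence $S_k$ to a law $\mu$ on $\mathcal H$ means weak convergence of $\mu_{S_k}$ to $\mu$. Short geodesics are measured by
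\[
L_\eta(S):=\frac1{\vol(S)}\sum_{\ell\le\eta}\frac1\ell
\qquad\text{and}\qquad
\delta:=\lim_{\eta\to0}\,\limsup_{k\to\infty}L_\eta(S_k)\in[0,\infty]\,,
\]
where $\ell$ runs over the lengths of the simple closed geodesics of $S$, with multiplicity. The sequence has \emph{uniformly integrable geodesics} when $\delta=0$. Our aim is to give a simpler proof of the following result.

\begin{theorem}[Gross, Lachman and Nachmias {\cite[Theorem 1]{GLN26}}]\label{thm:main}
For a universal constant $E_\HH>0$, the following is true. Suppose that compact hyperbolic surfaces $S_k$ converge locally to $\mu$ and that $\vol(S_k)\to\infty$. Put
\[
E_\mu:=E_\HH-\int_0^\infty\int_{\mathcal H}\big[p_t^S(x,x)-p_t^\HH(0,0)\big]\,d\mu(S,x)\,\frac{dt}t\ \in[-\infty,\infty)\,.
\]
\begin{enumerate}
\item If the sequence has uniformly integrable geodesics, then $\displaystyle\lim_{k\to\infty}\frac{\log\det\Delta_{S_k}}{\vol(S_k)}=E_\mu$.
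\item Otherwise $\displaystyle\limsup_{k\to\infty}\frac{\log\det\Delta_{S_k}}{\vol(S_k)}\le E_\mu$, and the inequality is strict whenever the limit exists and is finite.
\end{enumerate}
\end{theorem}

We begin from the same classical identity as \cite{GLN26}. Let $S$ be compact, let $V=\vol(S)$, and let $D_S(t)=\int_S[p_t^S(x,x)-p_t^\HH(0,0)]\,dx$. Writing $\zeta_S$ as a Mellin transform of the heat trace gives \cite[Section 2]{Nau23}
\begin{equation}\label{eq:classical}
\log\det\Delta_S=VE_\HH+\gamma_0-\int_0^1D_S(t)\,\frac{dt}t-\int_1^\infty\big(D_S(t)-1\big)\,\frac{dt}t\,,
\end{equation}
where $\gamma_0$ is Euler's constant and $E_\HH\approx0.0538$ is the constant of Theorem~\ref{thm:main}. We move the cut from time $1$ to an arbitrary time $T\ge1$. Define the non-negative functions
\[
\Phi_T(S,x):=\int_0^T\big[p_t^S(x,x)-p_t^\HH(0,0)\big]\,\frac{dt}t
\qquad\text{and}\qquad
\Theta_S(t):=\sum_{j\ge1}e^{-t\lambda_j}\,,
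\]
the first on all of $\mathcal H$. Since $D_S(t)-1=\Theta_S(t)-Vp_t^\HH(0,0)$, the identity becomes
\begin{equation}\label{eq:start}
\frac{\log\det\Delta_S}{V}=E_\HH-\int\Phi_T\,d\mu_S-\int_T^\infty\frac{\Theta_S(t)}{V}\,\frac{dt}t+\int_T^\infty p_t^\HH(0,0)\,\frac{dt}t+\frac{\gamma_0+\log T}{V}\,.
\end{equation}
The last two terms vanish when first $V$ and then $T$ tends to infinity. The other two integrals are controlled by the truncated injectivity radius and its inverse second moment,
\[
r=r(S,x):=\min\{\Inj(x),1\}\,,\qquad I(S):=\int r^{-2}\,d\mu_S\,.
\]
For large times we reprove the heat trace bound of \cite[Theorem 2]{GLN24}.

\begin{lemma}\label{lem:large}
There is a universal $C$ such that $\Theta_S(t)\le C\,\vol(S)\sqrt{I(S)/t}$ for all compact hyperbolic surfaces $S$ and all $t\ge1$.
\end{lemma}

For bounded times we show that $\Phi_T$ is comparable to $r^{-2}$.

\begin{lemma}\label{lem:small}
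For each $T\ge1$ the function $\Phi_T$ is continuous on $\mathcal H$, and for universal $c,C>0$,
\[
c\,r^{-2}\one_{r<1}\le\Phi_T\le Ce^{4T}r^{-2}\,.
\]
\end{lemma}

Uniform integrability of the geodesics amounts to uniform integrability of $r^{-2}$ (Lemma~\ref{lem:thin}), so Theorem~\ref{thm:main} will follow by truncating $\Phi_T$. Apart from \eqref{eq:classical}, we quote only the four standard facts listed in Section~\ref{sec:bounds}. No result of \cite{GLN24} or \cite{GLN26} is assumed.

\subsection{Previous work and remarks}

Naud \cite{Nau23} proved convergence to $E_\HH$ under assumptions on the spectral gap and on short geodesics, and applied this to random surfaces. Jorgenson, Smajlovi\'c and Spilioti \cite{JSS26} treat weighted Laplacians, assuming a weak spectral gap, a lower bound on the systole, and few geodesics of bounded length. The plan of using local convergence for bounded times and a $t^{-1/2}$ bound for large times comes from Lyons' work on graphs \cite{Lyo05}. It is the plan of \cite{GLN26}, and we keep it. What changes is the proof of each half.

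For large times, \cite{GLN26} invokes \cite{GLN24}, where Lemma~\ref{lem:large} is obtained by conformally stretching the collars, bounding extremal lengths in the new metric, and applying these bounds to the spectral kernel. Our argument is closer to that of Dubashinskiy \cite{Dub19}. For surfaces with injectivity radius bounded below, he cuts a spanning tree of a triangulation into pieces and applies Cheeger's inequality to each piece. We borrow the tree cutting, along with the standard techniques of discretizing by a net \cite{Kan85} and using Cauchy--Schwarz along paths \cite{DS91}. The additional observation is that the Dirichlet energy dominates the energy of the kernel $p_1^S$, and that this kernel is large precisely where the cells of the net are small. As a result the shapes of the cells play no role, and collars need no separate treatment.

For bounded times, \cite{GLN26} proves two pointwise heat kernel bounds, combines them with the Li--Yau inequality in a case analysis on each collar, and applies Vitali's theorem once in space and once in time. We integrate in time first, after which one estimate (Lemma~\ref{lem:loops}) is enough. The orbit count behind it sharpens, at small distances, one from \cite[Section 2]{GLN26}. The link between short geodesics and $r^{-2}$ is from \cite[Corollary 9]{GLN24} and is remarked on in \cite{GLN26}.

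\begin{remark}
The proof yields item 2 in a quantitative form: the lower limit of the normalized log determinant is at most $E_\mu-c\delta$, with $c>0$ universal. It also recovers the sharp eigenvalue bound of \cite[Theorem 1]{GLN24}; see \eqref{eq:eigen}.
\end{remark}

\section{Injectivity radius and heat kernel bounds}\label{sec:bounds}

The notation $f\lesssim g$ means $f\le Cg$ with $C$ universal, and $f\asymp g$ means that this holds in both directions. Given $(S,x)$, write $S=\Gamma\backslash\HH$, fix a lift $\tilde x$ of $x$, and set $|\gamma|:=d(\tilde x,\gamma\tilde x)$ for $\gamma\in\Gamma$. These are the lengths of the geodesic loops at $x$, and $\Inj(x)=\frac12\inf_{\gamma\ne1}|\gamma|$. If $p_t^\HH(u)$ denotes the heat kernel of $\HH$ between points at distance $u$, then
\begin{equation}\label{eq:images}
p_t^S(x,y)=\sum_{\tilde y}p_t^\HH\big(d(\tilde x,\tilde y)\big)\,,
\end{equation}
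the sum being over all lifts of $y$. We use the following facts.

\begin{itemize}
\item[(a)] \emph{Heat kernel of the plane} \cite[Theorem 3.1]{DM88}. We have $p_t^\HH(u)\lesssim t^{-1}e^{-u^2/4t}$ for all $t>0$ and $u\ge0$. The reverse inequality, with another constant, holds for $t\le1$ and $u\le5$.

\item[(b)] \emph{Margulis lemma and displacement formulas} \cite[Theorems 8.3.1 and 7.35.1]{Bea83}. The elements with $|\gamma|\le1$ lie in one cyclic subgroup of $\Gamma$. For every $\alpha\in\Gamma$ and $m\in\mathbb Z$ we have $\sinh(|\alpha^m|/2)\ge|m|\sinh(|\alpha|/2)$.

\item[(c)] \emph{Collar lemma} \cite[Theorems 4.1.1 and 4.1.6]{Bus10}. Let $S$ be compact and $0<s\le1/2$. The set $\{r<s\}$ is a disjoint union of annuli, one around each simple closed geodesic of length $\ell<2s$. In Fermi coordinates $(\rho,\theta)\in\mathbb R\times\mathbb R/\mathbb Z$, the annulus is $\{\sinh(\ell/2)\cosh\rho<\sinh s\}$. Its area element is $\ell\cosh\rho\,d\rho\,d\theta$, and on it $\sinh r=\sinh(\ell/2)\cosh\rho$.

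\item[(d)] \emph{Geometric convergence} (see \cite[Chapter 3]{CEG87} and \cite[Section 3]{ABB17}). If $(S_n,x_n)\to(S,x)$ in $\mathcal H$, then the groups can be chosen so that all the roots lift to the same point $\tilde x$ and $\Gamma_n\to\Gamma$ in the Chabauty sense. That is, every element of $\Gamma$ is a limit of elements $\gamma_n\in\Gamma_n$, and every subsequential limit of such elements lies in $\Gamma$.
\end{itemize}

\begin{lemma}\label{lem:thin}
For compact $S$ and $0<s\le1/2$,
\[
L_s(S)\lesssim\int r^{-2}\one_{r<s}\,d\mu_S\lesssim L_{2s}(S)\,.
\]
\end{lemma}

\begin{proof}
On each annulus in (c) we have $r\asymp\ell\cosh\rho$. The integral of $r^{-2}$ over the annulus is therefore comparable to $\ell^{-1}\int d\rho/\cosh\rho$, taken over its range of $\rho$. This is at most $\pi/\ell$. If $\ell\le s$, then $\sinh s\ge2\sinh(\ell/2)$, so the range contains $[-1,1]$ and the integral is $\gtrsim1/\ell$. Now sum over the annuli.
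\end{proof}

\begin{lemma}\label{lem:loops}
For all $(S,x)\in\mathcal H$, $t>0$ and $R\ge0$,
\[
\sum_{\gamma\ne1,\ |\gamma|\ge R}p_t^\HH(|\gamma|)\lesssim\frac{e^{4t}}{r\sqrt t}\,e^{-R^2/8t}\,.
\]
In particular, $p_1^S(x,x)\lesssim1/r$.
\end{lemma}

\begin{proof}
Let $N(u)$ be the number of $\gamma\ne1$ with $|\gamma|\le u$. For $u\le1$, fact (b) shows that these elements are powers $\alpha^m$ of a single $\alpha\ne1$, and that
\[
|m|\,r\le|m|\sinh(|\alpha|/2)\le\sinh(u/2)\le u\,.
\]
Hence $N(u)\le2u/r$. For $u>1$, cover the disc of radius $u$ about $\tilde x$ by $O(e^u)$ discs of diameter $1$. Each contains at most $1+N(1)\le3/r$ points of the orbit $\Gamma\tilde x$. Thus $N(u)\lesssim ue^u/r$ for all $u>0$. Using $u\le4t+u^2/16t$, we get
\[
\sum_{\gamma\ne1}e^{-|\gamma|^2/8t}=\int_0^\infty N(u)\,\frac u{4t}\,e^{-u^2/8t}\,du
\lesssim\frac{e^{4t}}{rt}\int_0^\infty u^2e^{-u^2/16t}\,du\asymp\frac{e^{4t}\sqrt t}{r}\,.
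\]
The first claim follows, since (a) gives $p_t^\HH(|\gamma|)\lesssim t^{-1}e^{-R^2/8t}e^{-|\gamma|^2/8t}$ for $|\gamma|\ge R$. For the second, take $t=1$ and $R=0$ and use \eqref{eq:images}.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Write $V=\vol(S)$ and $I=I(S)$. The main step is to show that, for a universal $c>0$,
\begin{equation}\label{eq:eigen}
\lambda_j\ge c\min\Big\{1,\frac{j^2}{V^2I}\Big\}\qquad\text{for all }j\ge1\,.
\end{equation}

\paragraph{Cells.}
Take a maximal set of points $x_1,\dots,x_n\in S$ at mutual distances at least $1$. Let $Q_1,\dots,Q_n$ be its Voronoi cells, with ties broken by index, and let $q_i=\vol(Q_i)$. The cell $Q_i$ contains the open ball of radius $1/2$ about $x_i$ and lies in the closed ball of radius $1$. We claim that
\begin{equation}\label{eq:kernel}
p_1^S(x,y)\gtrsim\frac1{q_l}\qquad\text{whenever }x\in Q_i,\ y\in Q_l\text{ and }d(x_i,x_l)\le2\,.
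\end{equation}
Indeed, the open disc $B\subset\HH$ of radius $1/2$ about a lift $\tilde x_l$ projects into $Q_l$. By comparing areas, some $z\in Q_l$ has at least $\vol(B)/q_l$ lifts in $B$. A shortest path from $z$ to $y$ has length at most $3/2$. Lifting it from each of these points gives equally many distinct lifts of $y$ within distance $2$ of $\tilde x_l$. Since $x$ has a lift within distance $3$ of $\tilde x_l$, the claim follows from \eqref{eq:images} and (a).

Taking $y=x$ in \eqref{eq:kernel} and applying Lemma~\ref{lem:loops}, we find
\begin{equation}\label{eq:Z}
Z:=\sum_i\frac1{q_i}=\sum_i\int_{Q_i}\frac{dx}{q_i^2}\lesssim\int_Sp_1^S(x,x)^2\,dx\lesssim VI\,.
\end{equation}

\paragraph{Energy along a tree.}
Join $i$ to $l$ when $d(x_i,x_l)\le2$. This graph is connected, because the closed unit balls about the $x_i$ cover the connected surface $S$. Choose a rooted spanning tree, and let $i'$ be the parent of $i$, the root being its own parent. For a smooth real function $f$, define $a_i,b_i\ge0$ by
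\[
a_i^2=\frac1{q_i}\int_{Q_i}f^2\,,\qquad
b_i^2=\frac1{q_iq_{i'}}\int_{Q_i}\int_{Q_{i'}}\big(f(x)-f(y)\big)^2\,dy\,dx\,.
\]
The sets $Q_i\times Q_{i'}$ are disjoint, so the inequality $\lambda\ge1-e^{-\lambda}$ and \eqref{eq:kernel} give
\begin{equation}\label{eq:energy}
\langle f,\Delta_Sf\rangle\ge\langle f,f-e^{-\Delta_S}f\rangle
=\frac12\int_S\int_Sp_1^S(x,y)\big(f(x)-f(y)\big)^2\,dy\,dx\gtrsim\sum_iq_ib_i^2\,.
\end{equation}
Moreover,
\begin{equation}\label{eq:step}
a_i\le b_i+a_{i'}\ \text{ always,}\qquad\text{and}\qquad a_i\le b_i\ \text{ if $f$ has mean zero on $Q_i$ or on $Q_{i'}$.}
\end{equation}
The first statement is the triangle inequality in $L^2(Q_i\times Q_{i'})$. In the second, the cross term vanishes and $b_i^2=a_i^2+a_{i'}^2$.

\paragraph{Cutting the tree.}
Fix $j\ge1$ and give vertex $i$ the weight $q_i/V+1/(q_iZ)$, so that the total weight is $2$. While the remaining tree weighs more than $2/j$, choose a vertex farthest from the root among those whose remaining subtree weighs more than $2/j$. Mark this vertex and delete its subtree. There are at most $j-1$ such rounds. At the end, mark the root as well, so that at most $j$ vertices are marked.

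Let $K$ be a component of the original tree with the marked vertices removed. Either $K$ survived all the rounds, or it was deleted as part of the subtree of a child of the chosen vertex. In both cases it weighs at most $2/j$. The inequality of arithmetic and geometric means now gives
\begin{equation}\label{eq:K}
\Big(\sum_{i\in K}q_i\Big)\Big(\sum_{i\in K}\frac1{q_i}\Big)\le\frac{VZ}{j^2}\,.
\end{equation}

The eigenfunctions of $\lambda_0,\dots,\lambda_j$ span a space of dimension $j+1$. It therefore contains some $f\ne0$ with mean zero on every marked cell. By \eqref{eq:step}, $a_i\le b_i$ for marked $i$. For $i\in K$, apply \eqref{eq:step} along the path from $i$ towards the root, stopping at the first marked vertex. This gives $a_i\le\sum_{l\in K}b_l$, so by Cauchy--Schwarz and \eqref{eq:K},
\[
\sum_{i\in K}q_ia_i^2\le\Big(\sum_{i\in K}q_i\Big)\Big(\sum_{l\in K}\frac1{q_l}\Big)\sum_{l\in K}q_lb_l^2\le\frac{VZ}{j^2}\sum_{l\in K}q_lb_l^2\,.
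\]
Summing over the components and the marked vertices, and using \eqref{eq:energy},
\[
\|f\|_2^2=\sum_iq_ia_i^2\le\max\Big\{1,\frac{VZ}{j^2}\Big\}\sum_iq_ib_i^2\lesssim\max\Big\{1,\frac{VZ}{j^2}\Big\}\,\lambda_j\|f\|_2^2\,.
\]
Together with \eqref{eq:Z}, this proves \eqref{eq:eigen}.

\paragraph{The heat trace.}
Let $t\ge1$. By \eqref{eq:eigen}, each $e^{-t\lambda_j}$ is at most $e^{-ctj^2/(V^2I)}$ or at most $e^{-c(t-1)}e^{-\lambda_j}$. Also $\sum_je^{-\lambda_j}=\int_Sp_1^S(x,x)\,dx\lesssim V\sqrt I$, by \eqref{eq:Z} and Cauchy--Schwarz. Hence
\[
\Theta_S(t)\lesssim\int_0^\infty e^{-ctu^2/(V^2I)}\,du+e^{-c(t-1)}V\sqrt I\lesssim V\sqrt{I/t}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
By \eqref{eq:images}, we have $\Phi_T=\sum_{\gamma\ne1}G_T(|\gamma|)$, where $G_T(u)=\int_0^Tp_t^\HH(u)\,dt/t$. The function $G_T$ is continuous on $(0,\infty)$ by (a) and dominated convergence. Integrating Lemma~\ref{lem:loops} gives, for $R>0$,
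\begin{equation}\label{eq:tail}
\sum_{|\gamma|\ge R}G_T(|\gamma|)\lesssim\frac{e^{4T}}r\int_0^\infty t^{-3/2}e^{-R^2/8t}\,dt\asymp\frac{e^{4T}}{rR}\,.
\end{equation}
The choice $R=2r$ is the upper bound. If $r<1$, then some $\gamma$ has $|\gamma|=2r$, and (a) gives the lower bound
\[
\Phi_T\ge\int_{r^2/2}^{r^2}p_t^\HH(2r)\,\frac{dt}t\gtrsim r^{-2}\,.
\]

For continuity, let $(S_n,x_n)\to(S,x)$ and choose $\Gamma_n\to\Gamma$ as in (d). Nontrivial elements of $\Gamma_n$ cannot accumulate at the identity. If they did, suitable powers of them would accumulate at an element of $\Gamma$ with any prescribed value of $|\gamma|$, whereas $\Gamma$ is countable. So distinct elements of $\Gamma_n$ cannot merge in the limit. Consequently, if $R>0$ is not a loop length of $(S,x)$, then the loop lengths of $(S_n,x_n)$ below $R$ converge, with multiplicity, to those of $(S,x)$. It follows that $r(S_n,x_n)\to r(S,x)>0$, and that the part of $\Phi_T$ coming from loops shorter than $R$ converges. By \eqref{eq:tail}, the rest tends to $0$ as $R\to\infty$, uniformly in $n$.
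\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $A_k=\log\det\Delta_{S_k}/\vol(S_k)$ and $\mu_k=\mu_{S_k}$. For $T,M\ge1$, split
\[
\Phi_T=(\Phi_T\wedge M)+(\Phi_T-M)_+\,.
\]
The first summand is bounded and continuous by Lemma~\ref{lem:small}, so
\begin{equation}\label{eq:weak}
\lim_{k\to\infty}\Big(E_\HH-\int(\Phi_T\wedge M)\,d\mu_k\Big)=E_\HH-\int(\Phi_T\wedge M)\,d\mu=:E_{T,M}\,.
\end{equation}
By monotone convergence and Tonelli's theorem, $E_{T,M}$ decreases to $E_\mu$ as $T,M\to\infty$.

\paragraph{Upper bounds.}
In \eqref{eq:start} we have $\Theta_S\ge0$, and $\int_T^\infty p_t^\HH(0)\,dt/t\le C/T$ by (a). With \eqref{eq:weak}, this gives
\begin{equation}\label{eq:upper}
A_k\le E_{T,M}-\int(\Phi_T-M)_+\,d\mu_k+\frac CT+o(1)\qquad\text{as }k\to\infty\,.
\end{equation}
Dropping the integral and letting $T,M\to\infty$ shows that $\limsup_kA_k\le E_\mu$.

Next, if $s$ is small enough in terms of $M$, then Lemma~\ref{lem:small} gives $(\Phi_T-M)_+\gtrsim r^{-2}\one_{r<s}$. By Lemma~\ref{lem:thin}, the integral in \eqref{eq:upper} is then $\gtrsim L_s(S_k)$. Its upper limit is therefore at least $c\delta$, where $c>0$ does not depend on $T$ or $M$. Letting $T,M\to\infty$ again, we obtain
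\[
\liminf_{k\to\infty}A_k\le E_\mu-c\delta\,.
\]
If $\delta>0$ and $A_k$ has a finite limit, that limit is thus strictly less than $E_\mu$. This proves item 2, and the upper bound in item 1.

\paragraph{Lower bound.}
Assume that $\delta=0$. Lemma~\ref{lem:thin} gives $I(S_k)\lesssim s^{-2}+L_{2s}(S_k)$ for $s\le1/2$, so $J:=\sup_kI(S_k)$ is finite. By Lemma~\ref{lem:large}, the integral of $\Theta_{S_k}$ in \eqref{eq:start} is $\lesssim\sqrt{J/T}$.

Given $T$ and $s\le1/2$, Lemma~\ref{lem:small} lets us choose $M$ so large that $(\Phi_T-M)_+\lesssim e^{4T}r^{-2}\one_{r<s}$. Then \eqref{eq:start}, \eqref{eq:weak}, Lemma~\ref{lem:thin} and the inequality $E_{T,M}\ge E_\mu$ yield
\[
\liminf_{k\to\infty}A_k\ge E_\mu-Ce^{4T}\limsup_{k\to\infty}L_{2s}(S_k)-C\sqrt{J/T}\,.
\]
Letting $s\to0$ and then $T\to\infty$ completes the proof of item 1.
\end{proof}

\end{document}
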